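\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Yule's ``Nonsense Correlation'' Is the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the empirical correlation $\theta$ of two independent time series can be when their autocorrelations are unknown. Each series may be any Gaussian superposition of AR(1) series with coefficients in $[0,1]$, a class that includes random walks, random walks observed with noise, and fractionally integrated series of order at most one. For every sample size, we prove that Yule's pair of random walks is the worst case: it maximizes $\E\varphi(\theta)$ for every convex $\varphi$, and $\P(|\theta|>r)$ for every $r\ge 3/4$. Random walk critical values in this range are therefore valid and sharp over the whole class. We also prove that nonsense correlation grows with the AR(1) coefficient. Both results come from a comparison theorem for Gaussian vectors whose covariances need not commute. When they do commute, we obtain the exact law of $\theta$ from a random version of Bartlett's effective sample size.
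\end{abstract}

\section{Introduction}

How large must the correlation between two time series be before it counts as evidence of a relation between them? For observations $(X_j,Y_j)$, $j=1,\dots,n$, with $n\ge3$, the statistic in question is
\[
\theta=\frac{\sum_j (X_j-\bar X)(Y_j-\bar Y)}{\sqrt{\sum_j (X_j-\bar X)^2}\sqrt{\sum_j (Y_j-\bar Y)^2}} .
\]
Yule \cite{Yule} found by experiment that independent random walks often give large values of $|\theta|$, and he attributed this to the serial correlation within each series. Granger and Newbold \cite{GN} drew the consequences for regression. Phillips \cite{Phil} identified the limit as the empirical correlation $\theta_W$ of two independent Wiener processes.

The law of $\theta_W$ is now well understood. Ernst, Shepp and Wyner \cite{ESW} computed its variance, $0.2405\ldots$, and asked how it compares with the variance for other Gaussian processes, such as Ornstein--Uhlenbeck processes. Higher moments and numerical comparisons are in \cite{ERZ}, and finite samples are treated in \cite{EHV,EH}. Recently Pillai \cite{Pillai} found the density of $\theta_W$, by a reduction that applies to two Gaussian paths with a common covariance.

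These results give the law of $\theta$ for a specified model. A practitioner, however, seldom knows the autocorrelations, and has no reason to think them equal for the two series. The usual remedy is Bartlett's effective sample size \cite{Bart,CRH,Dut}, which is an approximation; for Wiener processes it gives the variance $0.4$. To answer the opening question one needs an inequality that holds across models. It is tempting to treat the random walk as the worst case, but for other tests this fails even among AR(1) models \cite[Appendix I]{PP}. We prove that it is correct for $\theta$.

Let $\mathcal M_n$ be the class of Gaussian vectors $(X_1,\dots,X_n)$ with constant mean such that
\begin{equation}\label{class}
\E(X_i-X_j)^2=\int_{[0,1]}\bigl(1+a+\dots+a^{|i-j|-1}\bigr)\,\nu(da),\qquad i\ne j,
\end{equation}
for some finite measure $\nu\neq0$. A point mass at $a<1$ gives the stationary AR(1) series with coefficient $a$. A point mass at $1$ gives the random walk, which we count as the AR(1) series with coefficient $1$. Write $\theta^{(c)}$ for the empirical correlation of two independent Gaussian AR(1) series of length $n$ with common coefficient $c$. Convex functions are understood to be continuous on $[-1,1]$.

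\begin{theorem}\label{main}
Let $X,Y\in\mathcal M_n$ be independent, with possibly different laws. Then
\begin{align}
\E\varphi(\theta)&\le \E\varphi(\theta^{(1)})&&\text{for every convex }\varphi,\label{cx}\\
\P(|\theta|>r)&\le \P(|\theta^{(1)}|>r)&&\text{for every } r\ge 3/4.\label{tail}
\end{align}
\end{theorem}

Let $q$ be the upper $\delta$-quantile of $|\theta^{(1)}|$. By Theorem \ref{main}, rejecting independence when $|\theta|>\max(q,3/4)$ is a test of level $\delta$ over the whole class. If $q\ge3/4$, no smaller cutoff has this property. For large $n$, the simulation in \cite{ESW} puts the 5\% point near $0.83$, well inside this range. The same conclusion holds for the ordinary regression $t$-statistic, which is an increasing function of $\theta$.

A bound on the persistence gives a smaller cutoff. The next theorem also makes Yule's explanation precise: more serial correlation produces more nonsense correlation.

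\begin{theorem}\label{ar}
Let $X,Y$ be independent Gaussian AR(1) series with coefficients $a,b\in[0,c]$, where $c\le1$. Then \eqref{cx} and \eqref{tail} hold with $\theta^{(c)}$ in place of $\theta^{(1)}$. If $n(1-c)\ge4(1+c)$, the tail inequality holds for every $r$.
\end{theorem}

\begin{remark}
The class $\mathcal M_n$ is closed under independent sums, so it contains the aggregated series of \cite{Gr}. It contains sampled fractional Brownian motion with $H<1/2$, because $m^{2H}$ is proportional to $\int_0^\infty(1-e^{-\kappa m})\kappa^{-1-2H}d\kappa$. It also contains ARFIMA$(0,d,0)$ with stationary increments for $0<d<1$. Indeed, with $\ell=|1-e^{i\omega}|^2$, the spectral density $\ell^{-d}$ is proportional to $\int_0^\infty(\ell+t)^{-1}t^{-d}dt$. Arbitrary negative coefficients cannot be admitted, since $|\theta|\to1$ in probability when both coefficients tend to $-1$.
\end{remark}

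The main difficulty is that the two covariance matrices generally do not commute, so the rotation invariance used in \cite{ERZ,Pillai} is lost. In \S\ref{sec2} we condition on one series, deduce the exact law in the commuting case (Theorem \ref{exact}), and prove a rearrangement inequality for Gaussian vectors (Theorem \ref{rearr}). In \S\ref{sec3} these tools give a comparison that depends only on eigenvalues (Theorem \ref{general}). We then verify its hypotheses for the series in Theorems \ref{main} and \ref{ar}, and pass to continuous time.

\section{Results needed for comparing distributions of $\theta$}\label{sec2}

After the sample means are removed, the two series are centered Gaussian vectors in the space $\mathbf 1^\perp$ of dimension $N=n-1$. We therefore study
\[
\theta(X,Y)=\frac{\langle X,Y\rangle}{|X|\,|Y|}
\]
for independent, centered, nondegenerate Gaussian vectors in $\R^N$. Throughout, $\xi_0,\xi_1,\dots$ are independent standard normal variables and $0<r<1$. The symbol $t_+^{p}$ means $t^p$ for $t>0$ and $0$ otherwise.

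\subsection{Conditioning on one series}

Let $Y$ have covariance $M=\diag(\mu_1,\dots,\mu_N)$. For $x\ne0$ and $s>0$, put
\[
\psi(s)=\prod_k(1+s\mu_k)^{-1/2},\qquad g_x(s)=\sum_k\frac{x_k^2}{|x|^2}\,\frac{s\mu_k}{1+s\mu_k}.
\]
The function $g_x$ increases strictly from $0$ to $1$. The first formula below is a form of the integral that Bakirov and Sz\'ekely \cite{BS} used for Student's ratio. Integrals of this kind are used in \cite{MW} to control the size of tests for a mean.

\begin{proposition}\label{cond}
For $x\neq0$ and $0\le b<1$,
\begin{align}
H_\mu(x)&:=\P(|\theta(x,Y)|>r)=\frac r\pi\int_0^\infty\psi(s)\,\bigl(g_x(s)-r^2\bigr)_+^{-1/2}\,\frac{ds}s,\label{H}\\
J_\mu(x)&:=\E\bigl(|\theta(x,Y)|-b\bigr)_+=\frac1\pi\int_0^\infty\psi(s)\,\bigl(g_x(s)-b^2\bigr)_+^{1/2}\,\frac{ds}s.\label{J}
\end{align}
\end{proposition}

\begin{proof}
Take $|x|=1$. By Sylvester's law of inertia, $A=M^{1/2}(I-r^{-2}xx^T)M^{1/2}$ has one negative eigenvalue $-\sigma_0$ and positive eigenvalues $\sigma_1,\dots,\sigma_{N-1}$. Thus $H_\mu(x)=\P(\sigma_0\xi_0^2>\sum_{k\ge1}\sigma_k\xi_k^2)$. Craig's formula \cite{Craig} states that
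\[
\P(\xi_0^2>t)=\frac1\pi\int_1^\infty\frac{e^{-tv/2}}{v\sqrt{v-1}}\,dv .
\]
Apply it conditionally on $\xi_1,\dots,\xi_{N-1}$ and put $v=s\sigma_0$ to get
\[
H_\mu(x)=\frac1\pi\int_0^\infty\bigl(-\det(I+sA)\bigr)_+^{-1/2}\frac{ds}s .
\]
Since $\det(I+sA)=\psi(s)^{-2}(1-g_x(s)/r^2)$, this is \eqref{H}. Integrating over $r\in(b,1)$ gives \eqref{J}.
\end{proof}

\subsection{Defining the effective sample size $Z$}

For covariances $\Lambda$ and $M$, Bartlett's approximation treats $\theta$ as a classical correlation in dimension $\tr\Lambda\,\tr M/\tr(\Lambda M)$. If $\Lambda$ and $M$ commute, an exact statement results when each trace is replaced by a quadratic form in one Gaussian vector.

\begin{theorem}\label{exact}
Let $(\lambda_k)$ and $(\mu_k)$ be positive summable sequences, finite or infinite. Let $X,Y$ be independent centered Gaussian vectors with covariances $\diag(\lambda)$ and $\diag(\mu)$, and set
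\[
Z=\frac{\bigl(\sum_k\lambda_k\xi_k^2\bigr)\bigl(\sum_k\mu_k\xi_k^2\bigr)}{\sum_k\lambda_k\mu_k\xi_k^2}.
\]
Then
\begin{equation}\label{law}
\P(|\theta|>r)=\frac2\pi\int_0^{\pi/2}\sqrt{1+y}\;\E e^{-yZ/2}\,d\phi,\qquad y=\frac{r^2}{(1-r^2)\sin^2\phi}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the sequences are finite. Write $A,B,C$ for the three sums, so that $Z=AB/C$. For $f\ge0$, a change of variables gives
\[
\psi(s)\,\E f(\xi)=\E\Bigl[f\bigl((\sqrt{1+s\mu_k}\,\xi_k)_k\bigr)\,e^{-sB/2}\Bigr].
\]
With $X_k=\sqrt{\lambda_k}\,\xi_k$, this substitution turns $g_X(s)$ into $sC/(A+sC)$. Average \eqref{H} over $X$, use Tonelli's theorem, and put $y=sC/A$. The result is
\[
\P(|\theta|>r)=\frac r\pi\int_0^\infty\Bigl(\frac y{1+y}-r^2\Bigr)_+^{-1/2}\E e^{-yZ/2}\,\frac{dy}y,
\]
which is \eqref{law} in the variable $y$.

For infinite sequences, the truncated versions of $\theta$ and $Z$ converge almost surely. Since $Z\ge\mu_1\xi_1^2/\max_k\mu_k$, the integrand in \eqref{law} is bounded uniformly in $y$ and in the truncation. So \eqref{law} holds at continuity points of its left side. Its right side is continuous in $r$, so it holds everywhere.
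\end{proof}

The choice $\lambda_k=\mu_k=k^{-2}$ gives $\theta_W$. The choice $\lambda_k=\mu_k=\sin^{-2}(k\pi/2n)$, $k<n$, gives the bound in \eqref{tail}.

\begin{remark}
Suppose $\mu$ is nonincreasing, and multiply $\lambda$ termwise by a nonincreasing sequence. By Chebyshev's sum inequality $C/A$ does not decrease, so $Z$ does not increase, and $|\theta|$ becomes stochastically larger. Constant $\lambda$ gives $Z=\chi^2_N$ and the classical null law. Thus the classical test rejects at least as often as it should, at every level, when $\lambda$ and $\mu$ are similarly ordered. It is conservative when they are oppositely ordered.
\end{remark}

\subsection{Rearranging a Gaussian vector}

By a \emph{spectrum} we mean a sequence $\lambda_1\ge\dots\ge\lambda_N>0$. We call $\lambda$ \emph{flatter} than $\lambda'$, and write $\lambda\preceq\lambda'$, if the running means
\[
\frac1m\sum_{k\le m}\log\frac{\lambda_k'}{\lambda_k}
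\]
are nonincreasing in $m$. Equivalently,
\begin{equation}\label{gm}
\frac{\lambda_k}{\lambda_k'}\ge\Bigl(\prod_{j<k}\frac{\lambda_j}{\lambda_j'}\Bigr)^{1/(k-1)},\qquad 2\le k\le N.
\end{equation}
The relation ignores scale, is preserved under limits, and implies $\lambda_k/\lambda_1\ge\lambda_k'/\lambda_1'$.

Let $S_l(x)=(x_1^2+\dots+x_l^2)/|x|^2$ and $S=(S_1,\dots,S_{N-1})$. Call a function $F$ on $\R^N\setminus\{0\}$ \emph{monotone} if $F=\Phi\circ S$, where $\Phi$ is continuous and nondecreasing for the coordinatewise order on the simplex $\{0\le t_1\le\dots\le t_{N-1}\le1\}$. This subsection establishes the following inequality.

\begin{theorem}\label{rearr}
Let $X$ be centered Gaussian, with any covariance matrix having spectrum $\lambda$. Let $X'\sim N(0,\diag\lambda')$, where $\lambda\preceq\lambda'$. Then $\E F(X)\le\E F(X')$ for every monotone $F$.
\end{theorem}

We may assume that $\Phi$ is smooth on $\R^{N-1}$, with all partial derivatives $\Phi_l>0$. To see this, extend $\Phi$ by composing it with the monotone retraction $t\mapsto(\min\{1,\max\{0,t_1,\dots,t_l\}\})_l$, mollify, and add $\varepsilon\sum_l t_l$. This approximates $F$ uniformly.

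The proof has two steps. We first rotate the eigenvectors and then move the eigenvalues. The first step is a joint stochastic version of Ky Fan's maximum principle \cite{Fan}. The rotation it uses is the generator of the Toda flow \cite{DNT}.

\begin{proposition}\label{rotate}
Among covariance matrices with spectrum $\lambda$, the matrix $\diag\lambda$ maximizes $\E F(X)$.
\end{proposition}

\begin{proof}
By compactness there is a maximizer. Let $K$ be its inverse, and let $\Omega$ be the antisymmetric matrix with $\Omega_{ij}=-K_{ij}$ for $i<j$. Then
\[
\frac d{d\varepsilon}S_l(e^{\varepsilon\Omega}x)\Big|_{\varepsilon=0}=\frac{2I_l(x)}{|x|^2},\qquad I_l(x)=-\sum_{i\le l<j}K_{ij}x_ix_j .
\]
Maximality gives
\begin{equation}\label{crit}
\sum_l\E\bigl[\Phi_l(S(X))\,I_l(X)/|X|^2\bigr]=0 .
\end{equation}
Fix $l$ and write $x^TKx=Q_l(x)-2I_l(x)$. Changing the signs of $x_1,\dots,x_l$ together preserves $Q_l$, $S$ and $|x|$, and changes the sign of $I_l$. The $l$th term of \eqref{crit} is therefore a positive multiple of
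\[
\int\Phi_l(S(x))\,|x|^{-2}\,I_l(x)\sinh I_l(x)\;e^{-Q_l(x)/2}\,dx .
\]
This is strictly positive unless $I_l\equiv0$. So every $I_l$ vanishes, and $K$ is diagonal.

It remains to sort the diagonal. Suppose $K_{ll}>K_{l+1,l+1}$. Let $p$ be the density of $X$, and let $\tilde x$ be $x$ with coordinates $l$ and $l+1$ exchanged. Both $p(\tilde x)-p(x)$ and $F(x)-F(\tilde x)$ have the sign of $x_l^2-x_{l+1}^2$. Integrating their product shows that exchanging the two variances does not decrease $\E F$. Finitely many exchanges lead to $\diag\lambda$.
\end{proof}

The second step is related to the inequalities for a single weighted sum of gamma variables in \cite{BDHP}. Here all the ratios $S_l$ must be controlled at once.

\begin{proposition}\label{steepen}
Theorem \ref{rearr} holds when $X\sim N(0,\diag\lambda)$.
\end{proposition}

\begin{proof}
Put $a_k=\log(\lambda'_k/\lambda_k)$, with running means $\bar a_m$, and let $D_k=x_k\,\partial/\partial x_k$. For $0\le t\le1$, the variances $\sigma_k=\lambda_ke^{ta_k}=\lambda_k^{1-t}(\lambda_k')^t$ are nonincreasing in $k$. Evaluate all functions at $x_k=\sqrt{\sigma_k}\,\xi_k$. Then
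\[
\frac d{dt}\E F=\frac12\sum_ka_k\,\E D_kF .
\]
We have $\sum_kD_kF=0$ by homogeneity. Comparing running means also shows that
\[
a=\bar a_N\mathbf 1+\sum_{m<N}(\bar a_m-\bar a_{m+1})\,(\underbrace{1,\dots,1}_m,-m,0,\dots,0).
\]
So it suffices to prove $\sum_{i\le m}\E[D_iF-D_jF]\ge0$ for $j=m+1$.

The functions $F$ and $D_kF$ are bounded. Gaussian integration by parts gives
\[
\E[D_iF-D_jF]=\E[(\xi_i^2-\xi_j^2)F]=\E[\xi_j^2D_iF-\xi_i^2D_jF].
\]
The required sum is thus $\E[VF]$, where
\[
V=\xi_j^2\sum_{i\le m}D_i-\Bigl(\sum_{i\le m}\xi_i^2\Bigr)D_j .
\]
Write $S_l=P/(P+R)$, with $P=\sum_{k\le l}x_k^2$ and $R=\sum_{k>l}x_k^2$. If $l\le m$, then $VP=2\xi_j^2P$ and $VR\le2\xi_j^2R$. If $l>m$, then $VR=0$ and
\[
VP=2\xi_j^2\sum_{i\le m}(\sigma_i-\sigma_j)\xi_i^2\ge0 .
\]
In both cases $VS_l\ge0$. Hence $VF\ge0$ pointwise.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rearr}.} Apply Proposition \ref{rotate} and then Proposition \ref{steepen}. \qed

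\section{Obtaining the worst-case distribution of $\theta$}\label{sec3}

\subsection{The Comparison for General Covariances}

For tail probabilities we need the leading eigenvalue not to be too dominant. Call a spectrum $\mu$ \emph{$r$-spread} if $N\le2$, or if there are numbers $0<p_k\le\mu_k/\mu_1$ for $2\le k\le N$, and $0<p_*\le\mu_N/\mu_1$, such that
\begin{equation}\label{spread}
P_1\ge1-r^2+(1+r^2)\frac{P_2}{P_1},\qquad\text{where } P_i=\sum_{k=2}^Np_k^i+4p_*^i .
\end{equation}
Any spectrum flatter than an $r$-spread one is $r$-spread. Since $P_2\le P_1$, the condition persists when $r$ increases, and it holds for all $r$ if $\sum_k\mu_k\ge3\mu_1$.

\begin{theorem}\label{general}
Let $X,Y$ be independent centered Gaussian vectors whose covariances have spectra $\lambda\preceq\lambda'$ and $\mu\preceq\mu'$, with arbitrary eigenvectors. Let $X'\sim N(0,\diag\lambda')$ and $Y'\sim N(0,\diag\mu')$ be independent. Then
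\[
\E\varphi(\theta(X,Y))\le\E\varphi(\theta(X',Y'))
\]
for every convex $\varphi$. If $\lambda'$ and $\mu'$ are $r$-spread, then also
\[
\P(|\theta(X,Y)|>r)\le\P(|\theta(X',Y')|>r).
\]
\end{theorem}

To apply Theorem \ref{rearr} we must show that $J_\mu$ and $H_\mu$ are monotone. Summation by parts gives
\begin{equation}\label{parts}
g_x(s)=\frac{s\mu_N}{1+s\mu_N}+\sum_{l<N}S_l(x)\,\frac{s(\mu_l-\mu_{l+1})}{(1+s\mu_l)(1+s\mu_{l+1})}.
\end{equation}
By \eqref{J}, $J_\mu$ is monotone for every spectrum $\mu$. The integrand of \eqref{H} is not increasing in $g_x$, so $H_\mu$ needs an argument.

\begin{proposition}\label{Hmono}
If $\mu$ is $r$-spread, then $H_\mu$ is monotone.
\end{proposition}

\begin{proof}
Normalize $\mu_1=1$. Move $S$ along a segment of the simplex with constant velocity $(\Delta_l)$, where all $\Delta_l\ge0$, and denote the derivative by a dot. We show that $\dot H_\mu\ge0$.

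Let $s_0$ solve $g(s_0)=r^2$, so that $\dot s_0=-\dot g(s_0)/g'(s_0)$. Write $s=s_0+t$. Then $g(s)-r^2=tG(t)$, where
\[
G(t)=\sum_k\frac{x_k^2}{|x|^2}\,\frac{\mu_k}{(1+s_0\mu_k)(1+s\mu_k)} .
\]
In the variable $t$, the integrand of \eqref{H} is $t^{-1/2}$ times a smooth function. It and its derivative along the segment are $O(t^{-3/2})$ at infinity. So $\dot H_\mu$ is the limit, as $\varepsilon\downarrow0$, of the derivative of the integral over $s>s_0+\varepsilon$. With $\Gamma(t)=\psi(s)\dot g(s)/(sG(t)^{3/2})$, Leibniz's rule gives
\begin{align*}
\frac\pi r\dot H_\mu&=\lim_{\varepsilon\downarrow0}\Bigl[\Gamma(0)\varepsilon^{-1/2}+O(\varepsilon^{1/2})-\frac12\int_\varepsilon^\infty\Gamma(t)\,t^{-3/2}dt\Bigr]\\
&=\frac12\int_0^\infty\bigl(\Gamma(0)-\Gamma(t)\bigr)\,t^{-3/2}dt .
\end{align*}
By \eqref{parts}, $\Gamma$ is a nonnegative combination of the functions
\[
\Gamma_l(t)=\frac{\psi(s)\,G(t)^{-3/2}}{(1+s\mu_l)(1+s\mu_{l+1})},
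\]
and we treat each in turn.

Put $v=t/(1+s_0)$ and $\beta_k=(1+s_0)\mu_k/(1+s_0\mu_k)$. Then $(1+s\mu_k)/(1+s_0\mu_k)=1+\beta_kv$ and $\beta_k\le\beta_1=1$. Hence $G(t)\ge G(0)/(1+v)$, and
\begin{equation}\label{ratio}
\frac{\Gamma_l(t)}{\Gamma_l(0)}\le\frac{1+v}{(1+\beta_lv)(1+\beta_{l+1}v)}\prod_{k\ge2}(1+\beta_kv)^{-1/2}.
\end{equation}
For $l=1$ this is at most $1$, which settles the case $N\le2$.

For $N\ge3$, note that $r^2=g(s_0)\le s_0/(1+s_0)$, so $s_0\ge y:=r^2/(1-r^2)$. Let $\beta(p)=(1+y)p/(1+yp)$. Since $\beta_k$ is nondecreasing in $s_0$ and in $\mu_k$, we have $\beta_k\ge\beta(p)$ whenever $p\le\mu_k$. Thus \eqref{ratio} is at most $(1+v)\prod_p(1+\beta(p)v)^{-1/2}$, where $p$ runs over $p_2,\dots,p_N$ and four copies of $p_*$.

Set $\bar p=P_2/P_1$, $d=P_1/\bar p$ and $\bar\beta=\beta(\bar p)$. Jensen's inequality gives
\[
\sum_p\frac p{1+zp}\ge\frac{P_1}{1+z\bar p},\qquad z\ge0 .
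\]
Integrating over $y\le z\le y+(1+y)v$ yields $\prod_p(1+\beta(p)v)\ge(1+\bar\beta v)^d$. Condition \eqref{spread} says exactly that $\bar\beta(d-1)\ge1$. Let $R>0$ have $R^2\sim\bar\beta\chi^2_d$, so that $\E e^{-vR^2/2}=(1+\bar\beta v)^{-d/2}$. Then
\begin{align*}
\int_0^\infty\Bigl(1-\frac{\Gamma_l(t)}{\Gamma_l(0)}\Bigr)\frac{dv}{v^{3/2}}
&\ge\E\int_0^\infty\bigl(1-(1+v)e^{-vR^2/2}\bigr)\frac{dv}{v^{3/2}}\\
&=\sqrt{2\pi}\,\bigl(\E R-\E R^{-1}\bigr)
=\sqrt{2\pi}\,\bigl(\bar\beta(d-1)-1\bigr)\E R^{-1}\ge0 .\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.} Choose coordinates in which $Y$ has covariance $\diag\mu$, and take $X'$ independent of $Y$. For the tail inequality, note that $\mu$ and $\lambda'$ are $r$-spread. Proposition \ref{Hmono} and two applications of Theorem \ref{rearr} give
\[
\E H_\mu(X)\le\E H_\mu(X')=\P(|\theta(X',Y)|>r)=\E H_{\lambda'}(Y)\le\E H_{\lambda'}(Y').
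\]
The same chain with $J$ in place of $H$ needs no spread condition, and compares the expectations of $(|\theta|-b)_+$. The laws of $\theta$ are symmetric, so we may take $\varphi$ even. An even convex function is a uniform limit of functions of the form $c_0+\sum_ic_i(|t|-b_i)_+$ with $c_i\ge0$ for $i\geq1$. \qed

\subsection{Superpositions of AR(1) Series}

We now check the hypotheses of Theorem \ref{general} for $\mathcal M_n$. Put $h=\pi/(2n)$, and parametrize the AR(1) coefficient by $\alpha=(1-a)/(1+a)\in[0,1]$. For $\alpha>0$, the stationary series with variance $1/\alpha$ has inverse covariance $K_\alpha$ given by
\begin{equation}\label{K}
x^TK_\alpha x=\frac{1-\alpha^2}4\sum_{j<n}(x_{j+1}-x_j)^2+\alpha^2|x|^2+\frac{\alpha(1-\alpha)}2(x_1^2+x_n^2).
\end{equation}
Let $\Sigma_\alpha$ be the covariance of the centered series on $\mathbf 1^\perp$. The quadratic form of its inverse is $Q_\alpha(x)=\min_t(x+t\mathbf 1)^TK_\alpha(x+t\mathbf 1)$. Let $y_1,\dots,y_N$ be the coordinates of $x$ in the orthonormal basis $\bigl(\sqrt{2/n}\cos((2j-1)kh)\bigr)_{j\le n}$, $1\le k\le N$. Then
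\begin{equation}\label{Q}
Q_\alpha=\sum_kd_ky_k^2+\gamma\Bigl(\sum_{k\text{ odd}}y_k\cos kh\Bigr)^2+\gamma\chi\Bigl(\sum_{k\text{ even}}y_k\cos kh\Bigr)^2,
\end{equation}
where
\[
d_k=\sin^2kh+\alpha^2\cos^2kh,\qquad\gamma=\frac{2\alpha(1-\alpha)}n,\qquad\chi=\frac{n\alpha}{n\alpha+1-\alpha}\in[0,1].
\]
At $\alpha=0$, formula \eqref{Q} describes the centered random walk with step variance $4$. Its spectrum is $\lambda_k^*=\sin^{-2}kh$.

For each $\alpha$ the squared increment at lag $m$ has mean $2(1+a)(1+a+\dots+a^{m-1})$. The covariance of a centered series is linear in these means. So the centered covariance of a member of $\mathcal M_n$ has the form
\[
\Sigma=\int_{[0,1]}\Sigma_\alpha\,\tilde\nu(d\alpha)
\]
for a finite measure $\tilde\nu\ne0$. In particular, it is positive definite.

\begin{proposition}\label{flat}
The spectrum $\lambda$ of $\Sigma$ satisfies $\lambda\preceq\lambda^*$.
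\end{proposition}

\begin{proof}
Fix $2\le k\le N$ and put $m=k-1$. Define the following functions of $\alpha$:
\begin{gather*}
U=\alpha\cot h,\qquad w_1=\max\{U^2,\ (1-\alpha)U+U^2/2\},\qquad w_j=\alpha^2\cot^2jh\quad(j\ge2),\\
z=\Bigl(\alpha^2+\alpha(1-\alpha)\frac{k+1}n\Bigr)\cot^2kh .
\end{gather*}
We shall prove the three inequalities
\begin{equation}\label{three}
\frac{\lambda_k}{\lambda_k^*}\ge\int\frac{d\tilde\nu}{1+z},\qquad
\frac{\lambda_j}{\lambda_j^*}\le\int\frac{d\tilde\nu}{1+w_j},\qquad
\frac1m\sum_{j\le m}\frac1{1+w_j}\le\frac1{1+z}.
\end{equation}
Together with the inequality of arithmetic and geometric means, they give \eqref{gm}.

\emph{The first inequality.} Let $y$ be a unit vector supported on the first $k$ coordinates. Each parity sum in \eqref{Q} has at most $(k+1)/2$ terms. By Cauchy--Schwarz,
\[
Q_\alpha(y)\le\max_{j\le k}\Bigl[\sin^2jh+\Bigl(\alpha^2+\gamma\frac{k+1}2\Bigr)\cos^2jh\Bigr]=(1+z)\sin^2kh,
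\]
since the coefficient of $\cos^2jh$ is at most $1$. Now use $y^T\Sigma_\alpha y\ge1/Q_\alpha(y)$, integrate in $\alpha$, and apply the Courant--Fischer theorem.

\emph{The second inequality.} We have $\Sigma\le\diag(\int d_j^{-1}d\tilde\nu)$, and this diagonal is nonincreasing. That proves the case $j\ge2$. The largest eigenvalue is subadditive, so for $j=1$ it suffices to show $Q_\alpha(y)\ge(1+w_1)\sin^2h\,|y|^2$. The bound with $U^2$ in place of $w_1$ is clear from \eqref{Q}, and it covers $\alpha\in\{0,1\}$.

For $0<\alpha<1$, put $B=U/(1+\alpha)$ and $\sigma=(B-B^2/2)_+\le1/2$. We claim that
\begin{equation}\label{shift}
Q_\alpha(y)\ge\bigl(d_1+(1-\alpha^2)\sigma\sin^2h\bigr)|y|^2 .
\end{equation}
This is enough, because $U^2+(1-\alpha^2)(B-B^2/2)\ge(1-\alpha)U+U^2/2$.

For $j\ge2$ we have $\sin^2jh\ge3\sin^2h$, and hence
\[
d_j-d_1-(1-\alpha^2)\sigma\sin^2h\ge\tfrac12(1-\alpha^2)\sin^2jh .
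\]
Thus \eqref{shift} follows if $(1-\alpha^2)\sigma y_1^2\sin^2h\le T$, where
\[
T=\gamma\Bigl(\sum_{j\text{ odd}}y_j\cos jh\Bigr)^2+\frac{1-\alpha^2}2\sum_{j\ge3\text{ odd}}y_j^2\sin^2jh .
\]
Since $t\cot t$ is decreasing, $\sum_{j\ge3\text{ odd}}\cot^2jh\le(\pi^2/8-1)\cot^2h\le\frac14\cot^2h$. Cauchy--Schwarz therefore gives
\[
y_1^2\cos^2h\le\Bigl(\frac1\gamma+\frac{\cot^2h}{2(1-\alpha^2)}\Bigr)T .
\]
Using $n\tan h\le2$, we obtain $(1-\alpha^2)\sigma y_1^2\sin^2h\le\sigma(1/B+1/2)\,T\le T$, as required.

\emph{The third inequality.} We have $w_j\ge\alpha^2k^2\cot^2(kh)/j^2$ for $j\le m$, and the mean of $j^2$ over these $j$ is at most $k^2/3$. By concavity in $j^2$,
\begin{equation}\label{b1}
\frac1m\sum_{j\le m}\frac1{1+w_j}\le\frac1{1+3\alpha^2\cot^2kh}.
\end{equation}
Next put $u=\alpha(1-\alpha)k\cot kh\le(1-\alpha)U$. Then $w_j\ge u^2/j^2$ and $w_1\ge u+u^2/2$. If $u\ge1$, then $u^2+j^2\le(u+j-1)(u+j)$, and telescoping gives
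\[
\sum_{j\le m}\frac{w_j}{1+w_j}\ge u-\frac{u^2}{u+m}.
\]
If $u<1$, the first term of this sum is at least $u-u^2/2$, and the $j$th is at least $u^2/(j(j+1))$ for $j\ge2$. The sum is then at least $u-u^2/(m+1)$, so the same bound holds. It can be rewritten as
\begin{equation}\label{b2}
\frac1m\sum_{j\le m}\frac1{1+w_j}\le\frac1{1+u/m}.
\end{equation}
Finally, $\cot kh\le2n/(\pi k)$ gives
\[
z\le\alpha^2\cot^2kh+\frac{2(k+1)}{\pi k^2}\,u\le\frac13\bigl(3\alpha^2\cot^2kh\bigr)+\frac23\cdot\frac um .
\]
Hence one of \eqref{b1} and \eqref{b2} implies the third inequality in \eqref{three}.
\end{proof}

\begin{proposition}\label{rw}
For every $n\ge3$, the spectrum $\lambda^*$ is $\frac34$-spread.
\end{proposition}

\begin{proof}
We may assume $n\ge4$. Take $p_k=\sin^2h/\sin^2kh$ and $p_*=\sin^2h$. Condition \eqref{spread} reads $16P_1^2-7P_1\ge25P_2$. The classical sums
\[
\sum_{k<n}\sin^{-2}kh=\frac{2(n^2-1)}3,\qquad\sum_{k<n}\sin^{-4}kh=\frac{8n^4+20n^2-28}{45}
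\]
give $P_1=\frac23(n^2+5)\sin^2h-1$ and $P_2=\frac1{45}(8n^4+20n^2+152)\sin^4h-1$. Put $q=n^{-2}\le1/16$. From $h^2(1-h^2/3)\le\sin^2h\le h^2$ we get
\[
P_1\ge\frac{\pi^2}6(1+5q)(1-0.83q)-1\ge0.644+6.4q,\qquad P_2\le\frac{\pi^4}{90}(1+2.5q+19q^2)-1 .
\]
Therefore
\[
16P_1^2-7P_1\ge2.12+87q+655q^2>2.06+68q+515q^2\ge25P_2 .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} By Propositions \ref{flat} and \ref{rw}, Theorem \ref{general} applies with $\lambda'=\mu'=\lambda^*$. \qed

\subsection{Ordering the AR(1) Spectra}

Let $\lambda(\alpha)$ be the spectrum of $\Sigma_\alpha$. Theorem \ref{ar} rests on the fact that these spectra form a chain.

\begin{proposition}\label{chain}
If $0\le\alpha'\le\alpha\le1$, then $\lambda(\alpha)\preceq\lambda(\alpha')$.
\end{proposition}

\begin{proof}
By continuity we may work with $0<\alpha<1$. We first locate the eigenvalues. If $x\neq0$ and $K_\alpha x=\kappa(x-\bar x\mathbf 1)$, then $x-\bar x\mathbf 1$ is an eigenvector of $\Sigma_\alpha$ with eigenvalue $1/\kappa$. By \eqref{K},
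\[
(K_\alpha x)_j=\tfrac14(1-\alpha^2)(2x_j-x_{j-1}-x_{j+1})+\alpha^2x_j,
\]
with the boundary conditions $x_0=ax_1$ and $x_{n+1}=ax_n$. For $0<v<\pi/2$ and $\kappa=\sin^2v+\alpha^2\cos^2v$, the difference equation has the nonzero solutions
\[
x_j=\sin((2j-n-1)v)\qquad\text{and}\qquad x_j=\cos((2j-n-1)v)-\frac{\kappa\sin nv}{\alpha^2n\sin v}.
\]
Put $A=n\alpha$ and $\tau=\alpha^{-1}\tan v$, and write $nv=k\pi/2+\eta$. Use the first solution for odd $k$ and the second for even $k$. The boundary conditions become
\begin{equation}\label{bc}
\cot\eta=\tau\quad(k\text{ odd}),\qquad\cot\eta=\tau+\frac{\tau+\tau^{-1}}A\quad(k\text{ even}).
\end{equation}
For each $1\le k\le N$, the intermediate value theorem gives a root $v_k\in(kh,(k+1)h)$. The resulting values $1/\kappa_k$ are strictly decreasing in $k$, so they are all the eigenvalues $\lambda_k(\alpha)$. Being simple, they are smooth in $\alpha$.

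Let a dot denote $\alpha\,d/d\alpha$, and set $e_k=\dot\kappa_k/(2\kappa_k)$. Since
\[
\log\frac{\lambda_k(\alpha')}{\lambda_k(\alpha)}=2\int_{\alpha'}^\alpha e_k(t)\,\frac{dt}t,
\]
it suffices to prove
\begin{equation}\label{goal}
\sum_{j<k}(e_j-e_k)\ge0,\qquad2\le k\le N .
\end{equation}
With $\omega=\dot v/\alpha$ we have
\[
\dot\eta=A\omega,\qquad\dot\tau=-\tau+(1+\alpha^2\tau^2)\omega,\qquad e=\frac{1+(1-\alpha^2)\tau\omega}{1+\tau^2}.
\]
Differentiating \eqref{bc} and solving for $\omega$ gives
\[
\omega=\frac\tau{A+1+(A+\alpha^2)\tau^2+\zeta},\qquad
\zeta=\begin{cases}0,&k\text{ odd},\\(1-\alpha^2)(1+\tau^2)/(A+2),&k\text{ even}.\end{cases}
\]
Write $\rho=(A+\alpha^2)/(A+1)\in(0,1)$ and $t_k=\tau_k^2$, so that $t_1<\dots<t_N$. It follows that
\[
\frac1{1+t_k}\le e_k\le\frac1{1+\rho t_k},
\]
with equality on the right for odd $k$. Hence $e_j\ge e_k$ for odd $j<k$, which proves \eqref{goal} for $k=2$.

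For $k\ge3$, keep the term $j=1$ and the terms with $j$ even, of which there are at most $(k-1)/2$. This gives
\[
(1+\rho t_k)\sum_{j<k}(e_j-e_k)\ge\frac{\rho(t_k-t_1)}{1+\rho t_1}-\frac{k-1}2\cdot\frac{(1-\rho)t_k}{1+t_k}.
\]
Since $(1-\rho)/\rho\le1/A$, the ratio of the subtracted term to the first term is at most
\[
\frac{k-1}2\Bigl[\frac1{A(1+t_k)}\cdot\frac{t_k}{t_k-t_1}+\frac{t_1}{t_k-t_1}\Bigr].
\]
Now $A(1+t_k)\ge2A\tau_k\ge2nv_k\ge k\pi$, and $\tau_k/\tau_1\ge v_k/v_1\ge k/2$. The ratio is therefore at most
\[
\frac{(k-1)(k/3+4)}{2(k^2-4)}=1-\frac{(5k+4)(k-3)}{6(k^2-4)}\le1 .\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ar}.} Let $\alpha=(1-c)/(1+c)$. By Proposition \ref{chain}, Theorem \ref{general} applies with $\lambda'=\mu'=\lambda(\alpha)$. This spectrum is flatter than $\lambda^*$, so it is $\frac34$-spread.

Suppose now that $n\alpha\ge4$. From $K_\alpha\ge\alpha^2I$ we get $\lambda_1(\alpha)\le\alpha^{-2}$ and
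\[
\tr\Sigma_\alpha=\frac n\alpha-\frac1n\mathbf 1^TK_\alpha^{-1}\mathbf 1\ge\frac{n\alpha-1}{\alpha^2}\ge3\lambda_1(\alpha).
\]
So $\lambda(\alpha)$ is $r$-spread for every $r$. \qed

\subsection{Continuous Time}

For processes on $[0,1]$, define $\theta$ with integrals in place of sums, as in \cite{ESW}. The following corollary settles the comparison of variances proposed there for independent stationary Ornstein--Uhlenbeck processes, and extends it to a larger class.

\begin{corollary}
Let $X,Y$ be independent Gaussian processes with continuous paths and constant means. Suppose that for each of them the mean squared increment at lag $t$ has the form $bt+\int_{(0,\infty)}(1-e^{-\kappa t})\,\nu(d\kappa)$, with $b\ge0$, and is not identically zero. Then \eqref{cx} and \eqref{tail} hold with $\theta_W$ in place of $\theta^{(1)}$. In particular,
\[
\operatorname{Var}\theta\le\operatorname{Var}\theta_W=0.2405\ldots
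\]
For two independent stationary Ornstein--Uhlenbeck processes with a common rate of mean reversion, $\E\varphi(\theta)$ is nonincreasing in the rate for every convex $\varphi$.
\end{corollary}

\begin{proof}
The samples at the times $j/n$ belong to $\mathcal M_n$, as one sees by putting $a=e^{-\kappa/n}$. The paths are continuous and almost surely nonconstant, so the sampled correlations converge almost surely to $\theta$. The convex inequalities of Theorems \ref{main} and \ref{ar} pass to the limit by bounded convergence. The tail inequality passes to the limit by the portmanteau theorem, since $|\theta_W|$ has no atom in $(0,1)$ by Theorem \ref{exact}.
\end{proof}

\subsection{Open Problems}

We do not know whether \eqref{tail} holds for all $r$. The restriction comes only from Proposition \ref{Hmono}, which asks for monotonicity conditionally on every path, and this is more than the averaged inequality requires. It would also be useful to extend Proposition \ref{flat} to all spectral densities $f$ for which $f(\omega)$ is nonincreasing and $|1-e^{i\omega}|^2f(\omega)$ is nondecreasing on $(0,\pi)$. Finally, one may ask whether random walks remain the worst case in a regression on several series.

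\end{document}
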